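\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\cd}{cd}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\s}{\boldsymbol{s}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\vd}{\boldsymbol{d}}
\newcommand{\vt}{\boldsymbol{t}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{A Short Combinatorial Proof of the\\ Generalized Kneser Coloring Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Ziegler's hypergraph coloring theorem bounds the chromatic number of an
$r$-uniform Kneser hypergraph with intersection multiplicities in terms of a
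colorability defect. It contains the Kneser conjecture and the theorems of
Dol'nikov, Alon--Frankl--Lov\'asz, Sarkaria and K\v{r}\'{\i}\v{z}.

We prove it from first principles, for all $r$ and all multiplicities, by two
short inductions. The first shows that a signed set can be built up one element
at a time so that a given equivariant label changes at every step. The second
divides the multiplicities, with remainder, by a prime factor of~$r$.
\end{abstract}

\section{Introduction}

Lov\'asz \cite{Lo} used the Borsuk--Ulam theorem to settle Kneser's conjecture:
for $n\ge 2k$, one needs $n-2k+2$ colors to color the $k$-subsets of an $n$-set
so that disjoint sets get different colors. Alon, Frankl \& Lov\'asz \cite{AFL}
passed from pairs to $r$-tuples of disjoint sets, Dol'nikov \cite{Dol} and
K\v{r}\'{\i}\v{z} \cite{Kr} to arbitrary set systems, and Sarkaria \cite{Sa} to
sets with bounded overlap. Matou\v{s}ek found a combinatorial proof of Kneser's
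conjecture \cite{Mat1} and a short deduction of K\v{r}\'{\i}\v{z}'s theorem
\cite{Mat2} from Dold's theorem \cite{Dold}. Building on this, Ziegler
\cite[Theorem~5.1]{Z} gave a common generalization of all these bounds, which is
Theorem~\ref{t:main} below.

Lange \& Ziegler \cite{LZ} later made two corrections. The edges of the Kneser
hypergraph have to be read as multisets, since otherwise the bound is false. Also,
the reduction to prime $r$ in \cite{Z} covers only multiplicities smaller than the
largest prime factor of~$r$. After partial progress by Aslam et al.\ \cite{ACCFS},
the full statement, and more, was proved by Azarpendar \& Jafari
\cite[Section~4]{AJ}. They pass to a Kneser hypergraph with a partition
constraint, reduce that problem to primes, and apply Meunier's version
\cite{Me2} of the $\Zp$-Tucker lemma.

In these proofs, and in Lange's topological proof of the prime case \cite{La},
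the main difficulty lies in Dold's theorem or in a $\Zp$-Tucker lemma. Such results
have been proved combinatorially via Lefschetz numbers of chain maps, by Ziegler
\cite{Z} and recently by Pramanik \cite{Pr}, and via a chain map between two
resolutions of $\Zp$, by Hanke, Sanyal, Schultz \& Ziegler \cite{HSSZ}. They are
applied to a barycentric subdivision.

The proof given here quotes no results. It consists of
\begin{itemize}\itemsep=0pt
\item a direct proof of a ``flag lemma,'' by a recursion for functions on signed
sets, which needs no subdivision, map between complexes, trace, or connectivity
argument, and
\item a single induction on $r$, which treats prime and composite $r$ and all
multiplicities together, and whose labels are just signs, without absolute values.
\end{itemize}

The contribution is this proof. The theorem is known, the flag lemma is a form of
Dold's theorem, and several ingredients are borrowed. The alternating use of the
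operators $g-1$ and $1+g+\dots+g^{p-1}$ goes back to P.~A.~Smith. The closest
earlier argument is Meunier's \cite[proof of Theorem~3]{Me1}, which also evaluates
a sequence of linear forms on a sequence of chains linked by such operators; see
also \cite{HSSZ}. There the forms are constructed separately on a label space and
pulled back through a subdivision. Here each form is obtained from the previous one
by a one-line formula, and the flag is read off from its support. Labeling a signed
set by its colors if it has any, and by its elements otherwise, follows
\cite{Sa,Mat1,Mat2,Z}, and signs chosen orbit by orbit on color patterns appear in
\cite{Al}. Factoring $r$ is an idea of \cite{AFL,Kr}. As in \cite{AJ}, we use copies
of the elements and admit the multiplicity $r$ in the induction.

\section{Notation}

Let $[n]=\{1,\dots,n\}$, and let $\cS$ be a family of nonempty subsets of $[n]$.
A set $R\subseteq[n]$ is \emph{free} if it contains no member of $\cS$.

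For a vector $\s=(s_1,\dots,s_n)$ of nonnegative integers put
$|\s|=s_1+\dots+s_n$. A tuple of subsets of $[n]$, not necessarily distinct, is
\emph{$\s$-disjoint} if every $i$ lies in at most $s_i$ of its entries. The
\emph{$\s$-disjoint $r$-colorability defect} is
\[
\cd^r_{\s}\cS\ =\ |\s|-\max\Big\{\sum_{j=1}^r|R_j| :
(R_1,\dots,R_r)\text{ is an $\s$-disjoint tuple of free sets}\Big\}.
\]
The \emph{Kneser hypergraph} $\KG^r_{\s}\cS$ has vertex set $\cS$, and its edges are
the $\s$-disjoint $r$-multisets of members of $\cS$. Thus its chromatic number
$\chi$ is the least $m$ for which there is a map $c:\cS\to[m]$ with no
monochromatic $\s$-disjoint $r$-tuple. We omit the index $\s=(1,\dots,1)$.

Throughout, $p$ is a prime and $\Zp=\{0,\dots,p-1\}$ is the field with $p$
elements. A \emph{signed subset} of $[N]$ is a set $x$ of pairs
$(\ell,j)\in[N]\times\Zp$ with distinct \emph{positions} $\ell$. The \emph{shift}
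$gx$ is obtained by replacing every $(\ell,j)$ by $(\ell,j+1)$.

\section{Flags and Dol'nikov's Theorem}

The following lemma takes the place of the Tucker lemmas. It is proved in
Section~\ref{s:flag}.

\begin{lemma}[Flag lemma]\label{l:flag}
Suppose that every nonempty signed subset $x$ of $[N]$ has a label
$\eps(x)\in\Zp$, and that $\eps(gx)=\eps(x)+1$ for all such $x$. Then there are
signed sets
\[
x_1\subset x_2\subset\dots\subset x_N,\qquad |x_k|=k,
\]
such that $\eps(x_k)\ne\eps(x_{k+1})$ for $1\le k<N$.
\end{lemma}

\begin{quote}\small
\emph{In topological terms}, suppose there is no such flag, and let $\lambda(x)$
be the largest number of sets in a chain that ends at $x$ and changes its label at
every step (compare \cite{STZ}). Then $(\lambda,\eps)$ is an equivariant simplicial
map from the barycentric subdivision of the join $\Zp^{*N}$ to $\Zp^{*(N-1)}$,
which Dold's theorem forbids. We will not use this.
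\end{quote}

The case of graphs is not needed later, but it shows how the lemma is applied.

\begin{thm}[Dol'nikov \cite{Dol}]
$\chi(\KG^2\cS)\ge\cd^2\cS$.
\end{thm}

\begin{proof}
Take a proper $m$-coloring, $p=2$ and $N=n$. A signed set is a pair of disjoint
sets. Say that a color appears on one of the two sides if that side contains a
member of $\cS$ of this color. No color appears on both sides. Label a nonempty
signed set by the side that has the smallest color or, if no color appears, the
smallest element. Take a flag from Lemma~\ref{l:flag}, put $x_0=\emptyset$, and let
$x_h$ be the last set in which no color appears. Every later step brings a new
color, so $m\ge n-h\ge\cd^2\cS$.
\end{proof}

\section{The Hypergraph Coloring Theorem}

\begin{thm}[Ziegler \cite{Z}; Azarpendar \& Jafari \cite{AJ}]\label{t:main}
Let $\cS$ be a family of nonempty subsets of $[n]$, let $r\ge2$, and let
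$1\le s_i<r$ for all $i$. Then
\[
\chi(\KG^r_{\s}\cS)\ \ge\ \Big\lceil\tfrac1{r-1}\cd^r_{\s}\cS\Big\rceil .
\]
\end{thm}

For the induction we also admit $r=1$ and the multiplicities $0$ and $r$. The
theorem follows from the next statement with $m=\chi(\KG^r_{\s}\cS)$.

\begin{prop}\label{p:main}
Let $r\ge1$ and $0\le s_i\le r$ for all $i$. If $c:\cS\to[m]$ has no monochromatic
$\s$-disjoint $r$-tuple, then there is an $\s$-disjoint $r$-tuple of free sets of
total size at least $|\s|-(r-1)m$.
\end{prop}

\begin{proof}
We use induction on $r$. For $r=1$ the hypothesis says that $\{i:s_i=1\}$ is free.
So let $r=pq$, with $p$ prime and $q\ge1$.

\medskip\noindent
(1) \emph{Division with remainder.}
Write $\s=p\vd+\vb$ with $0\le b_i<p$, and put $N=|\vb|$. For
$A\subseteq\{i:b_i>0\}$ let
\[
\vt(A)=\vd+\mathbf 1_A ,
\]
where $\mathbf 1_A$ is the characteristic vector. The entries of $\vt(A)$ are at
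most $q$, since $d_i\le q$, with strict inequality if $b_i>0$. Let
$\Gamma(A)\subseteq[m]$ be the set of colors of the monochromatic
$\vt(A)$-disjoint $q$-tuples from $\cS$. Clearly $\Gamma(A)\subseteq\Gamma(A')$ if
$A\subseteq A'$. Every $\vb$-disjoint tuple $(A_j)_{j\in\Zp}$ satisfies
\begin{equation}\tag{$*$}
\sum_j\vt(A_j)\le\s\quad\text{entrywise},\qquad\text{and hence}\qquad
\bigcap_j\Gamma(A_j)=\emptyset .
\end{equation}
Indeed, the $p$ tuples that witness a common color would combine into a
monochromatic $\s$-disjoint $r$-tuple. In particular, $\Gamma(\emptyset)=\emptyset$.

\medskip\noindent
(2) \emph{The labels.}
Fix a map $\pi:[N]\to[n]$ that takes each value $i$ exactly $b_i$ times. A signed
subset $x$ of $[N]$ gives the $\vb$-disjoint sets
\[
A_j(x)=\{\pi(\ell):(\ell,j)\in x\},\qquad j\in\Zp .
\]
Call $x$ \emph{colorless} if all $\Gamma(A_j(x))$ are empty, and define its
\emph{pattern} by
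\[
P(x)=\begin{cases}
\big(A_j(x)\big)_{j\in\Zp}&\text{if $x$ is colorless,}\\[1mm]
\big(\Gamma(A_j(x))\big)_{j\in\Zp}&\text{otherwise.}
\end{cases}
\]
For $x\ne\emptyset$ the entries of $P(x)$ have nonempty union. They have empty
intersection, by $b_i<p$ in the first case and by $(*)$ in the second. So $P(x)$ is
not constant, and as $p$ is prime, its $p$ cyclic rotations are distinct. Choose a
representative in each rotation class, and let $\eps(x)\in\Zp$ be the number of
steps by which the representative has to be rotated to give $P(x)$. Since $P(gx)$ is
$P(x)$ rotated by one step, $\eps(gx)=\eps(x)+1$.

\medskip\noindent
(3) \emph{Counting along a flag.}
Lemma~\ref{l:flag} yields $\emptyset=x_0\subset x_1\subset\dots\subset x_N$ such
that the pattern changes at every step. (For the first step, note that $P(x_0)$ is
constant. If $N=0$ there are no steps.) The colorless sets in this flag form an
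initial segment $x_0,\dots,x_h$. Each of the first $h$ steps enlarges some $A_j(x)$,
and each of the other $N-h$ steps enlarges some $\Gamma(A_j(x))$. By $(*)$, every
color lies in at most $p-1$ of the sets $\Gamma(A_j(x_N))$, so $N-h\le(p-1)m$. Thus
the sets $A_j=A_j(x_h)$ satisfy
\[
\Gamma(A_j)=\emptyset\quad\text{for all }j,\qquad
\sum_j|A_j|\ \ge\ h\ \ge\ N-(p-1)m .
\]

Now $\Gamma(A_j)=\emptyset$ is exactly the hypothesis of the proposition for $q$ and
$\vt(A_j)$. By induction, there is for each $j$ a $\vt(A_j)$-disjoint $q$-tuple of
free sets of total size at least $|\vd|+|A_j|-(q-1)m$. Together these $r$ free sets
are $\s$-disjoint by $(*)$, and their total size is at least
\[
p|\vd|+N-(p-1)m-p(q-1)m\ =\ |\s|-(r-1)m. \qedhere
\]
\end{proof}

\section{Linear Forms and the Flag Lemma}\label{s:flag}

Write a signed subset of $[N]$ as a word $v_1\cdots v_k$, listing its pairs by
decreasing position. Let $C_k$ be the vector space over $\Zp$ with the signed sets
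of size $k$ as a basis, so that $C_0$ is spanned by the empty word. Extend $g$
linearly, and define the usual boundary operator by
\[
\partial(v_1\cdots v_k)=\sum_{i=1}^k(-1)^{i-1}\,v_1\cdots\widehat{v_i}\cdots v_k .
\]
Then $\partial\partial=0$ and $\partial g=g\partial$. If the position of $v$ exceeds
all positions that occur in $z\in C_k$, then prefixing $v$ to every word gives
$vz\in C_{k+1}$, with $\partial(vz)=z-v\,\partial z$. Finally, put
\[
\tau_k=\begin{cases}1+g+\dots+g^{p-1}&\text{for odd }k,\\
g-1&\text{for even }k,\end{cases}
\qquad\text{so that}\qquad \tau_{k+1}\tau_k=g^p-1=0 .
\]

\begin{proof}[Proof of Lemma~\ref{l:flag}]
Call a signed set $x$ of size $k\ge1$ \emph{good} if there is a flag
$x_1\subset\dots\subset x_k=x$, with $|x_i|=i$, whose label changes at every step.
Otherwise call it \emph{bad}. All shifts of a bad set are bad.

For $k=1,\dots,N$ we construct a linear form $u:C_k\to\Zp$ and an element $z\in C_k$
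that involves only the positions $1,\dots,k$, such that
\begin{itemize}\itemsep=0pt
\item[(a)] $u(z)=1$,
\item[(b)] $u\partial=0$, \quad $u\tau_{k+1}=0$, \quad $\tau_k\partial z=0$,
\item[(c)] $u$ vanishes on all bad sets of size $k$.
\end{itemize}
For $k=N$, (a) and (c) show that there is a good set of size $N$, as required.

For $k=1$ let $u$ be $1$ on every singleton, and let $z=\{(1,0)\}$. Then (b) holds
because $1-1=0$ and $p=0$ in $\Zp$, and (c) holds because singletons are good.

Suppose that $u$ and $z$ are given for some $k<N$. For $0\le e<p$ define operators
\[
\begin{array}{ll}
a_0=1,\quad a_e=0\ \text{ for }e\ge1, &\qquad\text{if $k$ is odd,}\\[1mm]
a_0=0,\quad a_e=g^{-1}+\dots+g^{-e}\ \text{ for }e\ge1, &\qquad\text{if $k$ is even,}
\end{array}
\]
and let $f$ be the linear form on $C_k$ that is given on signed sets by
\[
f(y)=u(a_{\eps(y)}\,y).
\]
Then $f\tau_k=u$. For odd $k$, this is because $u$ is constant on each orbit of $g$
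by (b), and each orbit contains exactly one set with label $0$. For even $k$ and
$\eps(y)=e$, we have
\[
f(gy)=u(y+g^{-1}y+\dots+g^{-e}y)=u(y)+f(y).
\]
The first equality holds also for $e=p-1$, where both sides vanish, since by (b) the
values of $u$ on an orbit sum to zero.

Now put $v=(k+1,0)$ and
\[
u'=f\partial,\qquad z'=v\,(\tau_kz).
\]
By (b) we have $\partial z'=\tau_kz$. This gives (a) and (b) for $k+1$:
\begin{gather*}
u'(z')=f(\tau_kz)=u(z)=1,\qquad u'\partial=f\partial\partial=0,\\
u'\tau_{k+2}=f\tau_k\partial=u\partial=0,\qquad
\tau_{k+1}\partial z'=\tau_{k+1}\tau_kz=0 .
\end{gather*}
For (c), let $x$ be a bad set of size $k+1$, with label $e$. Every $k$-subset $y$ of
$x$ has label $e$ or is bad. In either case $f(y)=u(a_ey)$: in the first by
definition, and in the second because $u$ vanishes on the whole orbit of $y$, so
both sides are zero. Therefore
\[
u'(x)=f(\partial x)=u(a_e\partial x)=u(\partial a_ex)=0. \qedhere
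\]
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{The Case of All $k$-Subsets}

For $\cS=\binom{[n]}k$ the free sets are those with at most $k-1$ elements. So we
obtain the bound stated by Sarkaria \cite{Sa}. For $s=1$ it is the
Alon--Frankl--Lov\'asz theorem, and for $s=1$ and $r=2$ it is Kneser's conjecture.

\begin{cor}
For $n\ge k\ge1$ and $r>s\ge1$,
\[
\chi\Big(\KG^r_{(s,\dots,s)}\tbinom{[n]}k\Big)\ \ge\
\Big\lceil\frac{ns-r(k-1)}{r-1}\Big\rceil .
\]
\end{cor}

\begin{example}[compare {\cite[Section~4]{LZ}}]
For $n=3$, $k=2$, $r=4$ and $s=3$ the bound is $\lceil5/3\rceil=2$. The hypergraph
has only three vertices. If its edges had to consist of four distinct vertices,
there would be no edges, and one color would suffice. So repeated sets have to be
allowed in Theorem~\ref{t:main}.
\end{example}

\end{document}
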